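# Magnetization Dynamics of a Ferromagnetic Metal before Electron Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between transient magnetization and the equilibrium curve $M(T)$ is derived for nonthermal electrons in a flat-band model of electron-magnon scattering. For every electron distribution, the spin temperature is at most $\pi/3$ times the temperature of a Fermi gas with the same energy, and this constant is optimal. The nonlinear Boltzmann equation gives an explicit, exponentially decreasing bound on the deviation from $M(T)$, independent of photon energy and not restricted to small fluence. For weak optical pumping and promptly responding magnons, the magnetization is proved to reach its minimum before the temperature of the Fermi edge peaks. No spin dependence of the electron lifetimes is needed.

---

Since the discovery of ultrafast demagnetization [1], it has been asked when the equilibrium curve $M(T)$ describes a laser-excited ferromagnet. Hohlfeld, Matthias, Knorren, and Bennemann [2] concluded from second-harmonic generation that Ni follows this curve once the electrons have thermalized, after about 280 fs. They also found the magnetization minimum about 50 fs earlier and suggested spin-dependent lifetimes as the cause. Optical artifacts make such short delays hard to interpret [3], and the standard theories assume a Fermi distribution from the outset [4,5]. The closest result without this assumption is due to Chekhov *et al.* [6]. They showed that, to first order in the excitation and for spin-flip rates linear in energy, only the electronic excess energy matters. Beyond first order there are numerical studies of the kinetics [7,8] and numerical energy bounds for fixed bands [9], but a recent review finds no complete theory [10].

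In this Letter we extend the $M(T)$ law, with explicit error bounds, to the time before thermalization. We first bound the demagnetization for an arbitrary electron distribution. We then bound its distance from the equilibrium curve at every delay, without linearizing in the fluence. Finally we prove that the early minimum arises from electron-electron collisions alone. All results are analytic statements about the model defined below. No new measurements are reported.

We set $\hbar=k_B=1$. The electrons have a constant density of states and a common occupation $0\le f(\epsilon)\le1$ for both spins, with exponentially decaying tails. Spin relaxation is taken to be fast, so that no spin accumulates. The phase space for emitting a magnon of energy $\omega$ is

$$S(\omega)=\int f(\epsilon+\omega)[1-f(\epsilon)]\,d\epsilon ,\qquad S(-\omega)=S(\omega)+\omega . \tag{1}$$

The golden rule gives for the magnon occupation

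$$\dot n=\frac{\gamma}{\omega}\big[(1+n)S(\omega)-nS(-\omega)\big]=-\gamma\Big[n-\frac{S(\omega)}{\omega}\Big], \tag{2}$$

where $\gamma(\omega)$ is the damping rate. For a Fermi function, $S=S_T\equiv\omega/(e^{\omega/T}-1)$, and Eq. (2) is the equation of Ref. [5] without spin accumulation.

As is implicit in the relation $M=M(T_e)$ of Ref. [2], we let the magnons follow the electrons promptly. Finite $\gamma$ is restored at the end. With $g(\omega)$ the magnon density of states and $W=g/\omega$, the magnon number is

$$N=\int_0^\infty WS\,d\omega\equiv N_{\rm eq}(T_s),\qquad N_{\rm eq}(T)=\int_0^\infty WS_T\,d\omega . \tag{3}$$

This defines the spin temperature $T_s$, so that $M=M(T_s)$. We call $W$ *admissible* if it is convex, decreases to zero, and is integrable at the origin. Bloch's spectrum, $W\propto\omega^{-1/2}$, is admissible. Every admissible weight is a positive superposition of triangles, $W(\omega)=\int(a-\omega)_+W''(da)$.

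Nonthermal electrons have several temperatures. We choose the origin of energy so that $\int[f-\theta(-\epsilon)]\,d\epsilon=0$ and define

$$E=\int\epsilon\,[f-\theta(-\epsilon)]\,d\epsilon=\frac{\pi^2}{6}T_E^2,\qquad T_*=\int f(1-f)\,d\epsilon=S(0). \tag{4}$$

The calorimetric temperature $T_E$ is fixed by the energy. The noise temperature $T_*$ measures the width of the Fermi edge, and is known to govern slow spin fluctuations in driven metals [11]. For a Fermi function, $T_s=T_E=T_*$.

Our first result is that, *for every $f$ and every admissible $W$,*

$$T_s\le\frac{\pi}{3}\,T_E . \tag{5}$$

Thus the magnetization never lies below the equilibrium curve taken at a temperature 4.7% above $T_E$.

To prove this, put $d=|f-\theta(-\epsilon)|$, so that $T_*=\int d(1-d)\,d\epsilon$ and $E=\int|\epsilon|\,d\,d\epsilon$. For any $b>0$ we have $d(1-d)-|\epsilon|d/b\le\frac14(1-|\epsilon|/b)_+^2$. Integration gives $T_*\le E/b+b/6$, and the choice $b=\sqrt{6E}$ yields

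$$T_*\le\sqrt{2E/3}=\frac{\pi}{3}T_E . \tag{6}$$

Equality holds for the linear ramp $d=\frac12(1-|\epsilon|/b)_+$. For monotonic $f$, Eq. (6) is the classical bound on Gini's mean difference [12].

Now apply Eq. (6) to the running average $F$ of $f$ over a window of width $a$. Its energy is $E+a^2/24$, and $\int F(1-F)\,d\epsilon=a^{-2}\int_{-a}^a(a-|\omega|)S\,d\omega$. In units where $\pi T_E/3=1$, we obtain with Eq. (1)

$$\int_0^a(a-\omega)\Big[S(\omega)+\frac\omega2\Big]d\omega\le r(a)\equiv\frac{a^2}{12}\sqrt{36+a^2}. \tag{7}$$

Since $r(0)=r'(0)=0$, the right side equals $\int_0^a(a-\omega)r''(\omega)\,d\omega$. Hence Eq. (5) follows for all triangles, and so for all admissible $W$, if $r''(\omega)\le S_1(\omega)+\omega/2=x\coth x$, where $x=\omega/2$. Differentiation gives $(r'')^2-x^2=(1-x^4/108)/(1+x^2/9)^3$. The required inequality is therefore

$$\Big(1-\frac{x^4}{108}\Big)\frac{\sinh^2x}{x^2}\le\Big(1+\frac{x^2}{9}\Big)^3=1+\frac{x^2}{3}+\frac{20x^4}{540}+\frac{x^6}{729}. \tag{8}$$

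The series on the left begins with $1+x^2/3+19x^4/540+x^6/11340$. All its further coefficients are negative, because the coefficients $c_j=2^{2j+1}/(2j+2)!$ of $\sinh^2x/x^2$ obey $c_j/c_{j-2}\le1/315$ for $j\ge4$. This proves Eq. (5). The constant cannot be lowered: for a triangle with $a\to0$ one has $T_s\to T_*$, and the ramp saturates Eq. (6).

The result is not confined to the Bloch regime. In the random-phase approximation [13], all magnon energies scale with $M$, which preserves admissibility. A self-consistent pair $(M,T_s)$ then lies on the full equilibrium curve. As $M\to0$ the weight concentrates at $\omega=0$, so the Curie point is reached at $T_*=T_C$. By Eq. (6), nonthermal electrons need at least $9/\pi^2\approx91\%$ of the thermal electronic energy to reach it.

A bound from the other side must involve the collisions, since a few very energetic electrons carry much energy but excite few magnons. We use the nonlinear Boltzmann equation with a constant matrix element,

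$$\partial_tf=K\big[(1-f)A-fB\big]-\frac{f-f_0}{\tau_l}. \tag{9}$$

Here $A(\epsilon)=\iint f(\epsilon_2)f(\epsilon_3)[1-f(\epsilon_2+\epsilon_3-\epsilon)]\,d\epsilon_2d\epsilon_3$, and $B$ is the same integral with $f$ and $1-f$ interchanged. The last term cools the electrons toward the Fermi function $f_0$ at the ambient temperature $T_0>0$. The back action of the magnons is neglected. A short pump pulse prepares

$$f(\epsilon,0)=\int f_0(\epsilon-\nu)\,\mathcal P(d\nu), \tag{10}$$

where $\mathcal P$ is any symmetric probability distribution of bounded support. Weights $p\le\frac12$ at $\nu=\pm\Omega$, with the rest at $\nu=0$, give the usual step profile for photon energy $\Omega$. Multiphoton absorption is also included. The excess energy $\Delta E=\pi^2(T_E^2-T_0^2)/6$ starts at $\langle\nu^2\rangle/2$ and decays as $e^{-t/\tau_l}$.

Let $1/\tau=K\pi^2T_E^2/2$, which will turn out to be the collision rate at the Fermi level. Our second result is that, *for every pump (10), every admissible $W$, and all $t\ge0$,* one has $T_s\ge T_0$ and

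$$|T_s^2-T_E^2|\le\frac{\pi^2}{12}\Big(1+\max\Big\{\frac{T_E}{T_0},\frac\pi3\Big\}\Big)(T_E^2-T_0^2)\,\eta(t), \tag{11}$$

where

$$\dot\eta=-\frac{\eta}{\tau}+\frac{T_E^2-T_0^2}{2e\,T_0^2\,\tau_l},\qquad\eta(0)=1 . \tag{12}$$

Without cooling, $\eta=e^{-t/\tau}$. For heating from 300 K to 550 K, the range of Ref. [2], $T_s$ is then within 5% of $T_E$ for all $t\ge3\tau$.

The proof rests on a Fourier transform in energy. Kabanov and Alexandrov used it for the linearized collision integral [14], and a related transform has been applied to disordered wires [15]. Here it makes the full equation local. Write $f(\epsilon)=\langle\theta(X-\epsilon)\rangle$, where the average has the weight $-f'(X)$, with mean zero and variance $2E$. With three independent copies of $X$,

$$A=\tfrac12\langle(X_2+X_3-X_1-\epsilon)_+^2\rangle,\qquad B=\tfrac12\langle(\epsilon+X_1-X_2-X_3)_+^2\rangle .$$

Hence $A+B=(\epsilon^2+\pi^2T_E^2)/2$, and the collision term is $K[A-(A+B)f]$.

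For $k>0$ define $u(k)=k^{-1}+i\int[f-\theta(-\epsilon)]e^{ik\epsilon}d\epsilon$, so that $f$ has the transform $-iu$. The function $u$ is real, because Eqs. (9) and (10) preserve particle-hole symmetry. Since $A$ is the convolution of $f$, $f$, and $1-f(-\epsilon)$, its transform is $iu^3$. Equation (9) becomes

$$\partial_tu=\frac K2\big(u''-2u^3-\pi^2T_E^2u\big)-\frac{u-u_0}{\tau_l}. \tag{13}$$

A Fermi function corresponds to $u_T=\pi T/\sinh\pi Tk$, which satisfies $u_T''=2u_T^3+\pi^2T^2u_T$. We write $u_0$ and $u_E$ for its values at $T_0$ and $T_E$.

Transforming Eq. (1) gives $\int_0^\infty S\cos k\omega\,d\omega=(k^{-2}-u^2)/2$. Therefore

$$N=\frac1\pi\int_0^\infty\hat W\,(k^{-2}-u^2)\,dk,\qquad\hat W(k)=\int_0^\infty W\cos k\omega\,d\omega\ge0 . \tag{14}$$

The sign of $\hat W$ follows from the transform $(1-\cos ak)/k^2$ of a triangle. Setting $\hat W=1$ gives $T_*$ in place of $N$.

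We now use the maximum principle [16]: if $\partial_tY\ge\frac K2Y''-cY$ with $c\ge0$, and $Y$ is nonnegative initially and in the limits $k\to0,\infty$, then $Y\ge0$. The differences $u-u_0$ and $u-u_E$ are smooth and vanish in both limits. The functions $Y=u_0\pm u$ obey

$$\partial_tY=\frac K2Y''-\Big[K(u^2\mp uu_0+u_0^2)+\frac1\tau+\frac1{\tau_l}\Big]Y+3K\Delta E\,u_0+\frac{(1\pm1)u_0}{\tau_l}. \tag{15}$$

Initially $u=u_0\langle\cos k\nu\rangle$, so $|u|\le u_0$ at all times. By Eq. (14), $T_s\ge T_0$.

For $\delta=u-u_E$ we find

$$\partial_t\delta=\frac K2\delta''-\Big[K(u^2+uu_E+u_E^2)+\frac1\tau+\frac1{\tau_l}\Big]\delta+\frac{\sigma}{\tau_l}, \tag{16}$$

with $\sigma=u_0-u_E+(T_E^2-T_0^2)\,\partial u_E/\partial T_E^2$. The product formula for $\sinh$ shows that

$$ku_T=\prod_{j\ge1}(1+T^2k^2/j^2)^{-1}=\langle e^{-\pi^2T^2k^2\xi}\rangle ,$$

where $\xi$ is a positive random variable with mean $\sum_j(\pi j)^{-2}=1/6$. Using $ze^{-z}\le1/e$, we get for $T\ge T_0$

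$$0\le-\frac{\partial u_T}{\partial T^2}\le\frac{\pi^2k}{6},\qquad0\le\frac{\partial^2u_T}{\partial(T^2)^2}\le\frac{\pi^2k}{6eT_0^2}.$$

As $\sigma$ is a Taylor remainder in $T^2$, it follows that $0\le\sigma\le k\Delta E\,(T_E^2-T_0^2)/(2eT_0^2)$. At $t=0$, $\delta$ is the difference of $u_0-u_E$ and $u_0\langle1-\cos k\nu\rangle$, both of which lie between $0$ and $k\Delta E$. By Eq. (12), the maximum principle applies to $Y=k\Delta E\,\eta\pm\delta$ and gives

$$|u-u_E|\le k\,\Delta E\,\eta . \tag{17}$$

Fourier distances of this type are familiar from the kinetic theory of Maxwell molecules [17].

It remains to convert Eq. (17) into temperatures. Let $R(T)=\int_0^\infty W\cosh^{-2}(\omega/2T)\,d\omega$. This function increases with $T$, while $R/T$ decreases because $W$ does. Since $ku_T$ is the transform of $1/[4T\cosh^2(\omega/2T)]$, Parseval's formula gives $\pi^{-1}\int_0^\infty\hat Wku_T\,dk=R(T)/4T$. Inserting $-2u_E|\delta|\le u^2-u_E^2\le(u_0+u_E)|\delta|$ into Eq. (14), we obtain

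$$-\frac{\Delta E\,\eta}{2T_E}\le\frac{N_{\rm eq}(T_E)-N}{R(T_E)}\le\frac{\Delta E\,\eta}{4}\Big(\frac1{T_0}+\frac1{T_E}\Big). \tag{18}$$

Moreover $N_{\rm eq}'(T)\ge R(T)$, because $\partial_TS_T=x^2/\sinh^2x\ge\cosh^{-2}x$ with $x=\omega/2T$.

If $T_s\le T_E$, we integrate $N_{\rm eq}'(T)\ge R(T_E)T/T_E$ from $T_s$ to $T_E$. The middle term of Eq. (18) is then at least $(T_E^2-T_s^2)/2T_E$, which gives Eq. (11). If $T_s>T_E$, we use $N_{\rm eq}'\ge R(T_E)$ to get $T_s-T_E\le\Delta E\,\eta/2T_E$. Multiplying by $T_s+T_E\le(1+\pi/3)T_E$, which holds by Eq. (5), completes the proof.

We turn to the timing of the minimum. We work to first order in $\Delta E$ and let $\Omega/T_0\to\infty$ at fixed $\Delta E$; the experiment [2] has $\Omega/T_0\approx60$. We take $W$ to be a positive superposition of decaying exponentials, as Bloch's spectrum is. Then $\hat W$ is a superposition of Lorentzians and strictly decreasing.

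As markers of thermalization we use the maxima of $T_*$ and of the slope temperature $T_F=-1/[4f'(0)]$. Our third result is that, *for every finite $\tau_l$, the magnetization has a single minimum at a time $t_M$, the temperatures $T_*$ and $T_F$ have single maxima at times $t_*$ and $t_F$, and*

$$0<t_M<t_*<t_F . \tag{19}$$

For electrons that remain thermal, the three times would coincide.

Put $x=\pi T_0k$, $s=t/\tau$, and $v=1/\sinh x$, and let $H=-\partial_x^2+6v^2+1$ be the linearized collision operator [14]. The initial value $u_0-u=2\Delta E\,u_0(1-\cos k\Omega)/\Omega^2$ is at most $k\Delta E$ and tends to zero uniformly, so it drops out. Linearizing Eq. (15) gives

$$u_0-u\propto e^{-t/\tau_l}\int_0^sy(x,s')\,ds',\qquad y=e^{-sH}v .$$

By Eq. (14) and $-f'(0)=\pi^{-1}\int_0^\infty ku\,dk$, the changes of $N$, $T_*$, and $T_F$ are positive multiples of

$$e^{-t/\tau_l}P_h(s),\qquad P_h=\int_0^sp_h\,ds',\qquad p_h=\int_0^\infty h\,v\,y\,dx, \tag{20}$$

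with $h=\hat W$, $1$, and $x\sinh x$, respectively.

The kernel of $e^{-sH}$ is positive and vanishes as $x^3$ at the origin. We may therefore integrate by parts and use $Hv=4v^3$, which gives

$$\partial_sy+\lambda y=e^{-sH}\big[v(\lambda-4v^2)\big]\qquad\text{for every real }\lambda .$$

The case $\lambda=0$ shows that $p_h$ decreases. Hence $p_h/P_h$ falls strictly from $\infty$ to $0$, and each signal has a single maximum, located where $p_h/P_h=\tau/\tau_l$.

The kernel of a one-dimensional diffusion with killing is totally positive [18]. In particular, it preserves the property of having at most one change of sign, from minus to plus. The function $v(\lambda-4v^2)$ has this property for every $\lambda$. It follows that $\partial_s\ln y$ is nondecreasing in $x$.

It cannot be constant. Otherwise $y$ would be a positive decaying solution of $y''=(6v^2+\text{const})\,y$ with $y(0)=0$, whereas such a solution is convex if the constant is nonnegative and oscillates if it is negative.

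Now let $h_1/h_2$ be strictly decreasing. The $s$ derivative of $p_{h_1}/p_{h_2}$ is the covariance of $h_1/h_2$ and $\partial_s\ln y$ under the normalized weight $h_2vy$, and is therefore negative. This implies $P_{h_1}/P_{h_2}>p_{h_1}/p_{h_2}$, that is, $p_{h_1}/P_{h_1}<p_{h_2}/P_{h_2}$. The first signal thus peaks earlier, which proves Eq. (19). Physically, magnons respond to electron-hole pairs of higher energy than the edge thermometers do, and the collision cascade supplies those pairs first.

The lead can be evaluated for slow cooling. The spectrum of $H$ is continuous, with eigenvalues $1+q^2$ and eigenfunctions

$$\frac{\sqrt{2/\pi}}{\sqrt{(1+q^2)(4+q^2)}}\,\big(\partial_x^2-3\coth x\,\partial_x+3\coth^2x-1\big)\sin qx .$$

For $q\to0$ they are proportional to $q\psi$, with $\psi=(3\coth^2x-1)x-3\coth x$. Laplace's method gives $p_h\simeq Cs^{-3/2}e^{-s}\int hv\psi\,dx$ at large $s$, with $C>0$ independent of $h$. This also shows that the rate $1/\tau$ in Eq. (12) cannot be increased.

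Further, $z=(x\coth x-1)v$ solves $Hz=2v$, so $P_h(\infty)=\frac12\int hvz\,dx$. The peak condition then yields $t_*-t_M\to\tau\ln(A_1/A_{\hat W})$ as $\tau_l/\tau\to\infty$, where $A_h=\int hv\psi\,dx/\int hvz\,dx$. Partial integration and analytic continuation in $a$ give

$$\int_0^\infty x^av\psi\,dx=\tfrac12J(a+1)+\tfrac32a(a-1)J(a-1),$$

$$\int_0^\infty x^avz\,dx=2^{-a}(a-1)\Gamma(a+1)\zeta(a),$$

with $J(a)=2(1-2^{-a-1})\Gamma(a+1)\zeta(a+1)$. Bloch's spectrum has $\hat W\propto x^{-1/2}$. Taking $a=0$ and $a=-\frac12$, and using $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$, we find

$$t_*-t_M\to\tau\ln\frac{3\pi^2}{(8\sqrt2-4)\pi+18\sqrt2-36}\approx0.87\,\tau . \tag{21}$$

The natural scale of the lead is thus the collision time at the Fermi level. The limit is approached slowly, and we do not offer Eq. (21) as a fit to the 50 fs of Ref. [2].

Let us finally restore the finite magnon damping. On integrating Eq. (2), the function $S(\omega,t')$ enters $N(t)$ with the weight $W\gamma\,e^{-\gamma(t-t')}$. For a fixed spectrum this weight is again admissible in two cases of interest. One is a constant $\gamma$. The other is Landau damping of parabolic magnons, $\gamma\propto\omega/q\propto\omega^{1/2}$, for which $W\gamma$ is constant. Equations (5) and (11) do not depend on the weight and apply at each $t'$. The delayed magnetization therefore lies between the solutions of the *thermal* rate equation driven by the lower and upper temperature bounds.

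The model has clear limits. The last argument does not cover Gilbert damping, $\gamma\propto\omega$, in three dimensions. Magnon gaps and van Hove singularities lie outside the admissible class. The ordering (19) is proved only for weak pumping and prompt magnons, and a slow magnon response can reverse it. The peaked minority band of Ni is omitted, as is the spin accumulation emphasized in recent work [10].

In summary, within this model the equilibrium magnetization curve constrains the dynamics from the moment of excitation. Nonthermal electrons cannot raise the spin temperature by more than 4.7% above the calorimetric one. The deviation of either sign is bounded explicitly in terms of the absorbed energy and the collision and cooling times. A magnetization minimum that precedes thermalization of the Fermi edge occurs with identical lifetimes for both spins, so it is not by itself evidence for spin-dependent relaxation.

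---

[1] E. Beaurepaire, J.-C. Merle, A. Daunois, and J.-Y. Bigot, Phys. Rev. Lett. **76**, 4250 (1996).

[2] J. Hohlfeld, E. Matthias, R. Knorren, and K. H. Bennemann, Phys. Rev. Lett. **78**, 4861 (1997); arXiv:cond-mat/9707078.

[3] H. Regensburger, R. Vollmer, and J. Kirschner, Phys. Rev. B **61**, 14716 (2000); B. Koopmans *et al.*, Phys. Rev. Lett. **85**, 844 (2000).

[4] B. Koopmans *et al.*, Nat. Mater. **9**, 259 (2010).

[5] E. G. Tveten, A. Brataas, and Y. Tserkovnyak, Phys. Rev. B **92**, 180412(R) (2015); arXiv:1504.00511.

[6] A. L. Chekhov *et al.*, Phys. Rev. X **11**, 041055 (2021); arXiv:2106.01967.

[7] S. Roden *et al.*, arXiv:2601.11371.

[8] G. Marini, arXiv:2605.31467.

[9] S. Essert and H. C. Schneider, Phys. Rev. B **84**, 224405 (2011); arXiv:1108.4454.

[10] Q. Remy and S. Mangin, arXiv:2604.25431.

[11] A. Mitra, S. Takei, Y. B. Kim, and A. J. Millis, Phys. Rev. Lett. **97**, 236808 (2006); A. S. Núñez and R. A. Duine, Phys. Rev. B **77**, 054401 (2008); T. S. Seifert *et al.*, Nat. Commun. **9**, 2899 (2018).

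[12] R. L. Plackett, Biometrika **34**, 120 (1947).

[13] S. V. Tyablikov, *Methods in the Quantum Theory of Magnetism* (Plenum, New York, 1967).

[14] V. V. Kabanov and A. S. Alexandrov, Phys. Rev. B **78**, 174514 (2008); V. V. Baranov and V. V. Kabanov, Phys. Rev. B **89**, 125102 (2014).

[15] D. A. Bagrets, I. V. Gornyi, and D. G. Polyakov, Phys. Rev. B **80**, 113403 (2009).

[16] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, Englewood Cliffs, 1967).

[17] E. Gabetta, G. Toscani, and B. Wennberg, J. Stat. Phys. **81**, 901 (1995).

[18] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); S. Karlin, *Total Positivity* (Stanford University Press, Stanford, 1968).
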